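\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Grothendieck's anabelian conjecture fails over Kummer-faithful fields}
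\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we show that a hyperbolic curve over a Kummer-faithful field need not be determined by its \'etale fundamental group. Namely, let $X$ be a hyperbolic curve with transcendental moduli over a finitely generated field of characteristic $0$. Over a suitable Kummer-faithful extension $k$, we find infinitely many curves, pairwise non-isomorphic even as schemes, whose fundamental groups are isomorphic to that of $X_k$ over the absolute Galois group of $k$. The field $k$ is also highly Kummer-faithful and its absolute Galois group is slim. In particular, the hypothesis on decomposition groups in a theorem of Hoshi cannot be removed. A second construction, analysed by means of Kummer theory, gives counterexamples for geometrically pronilpotent fundamental groups over Kummer-faithful fields in which $\Q$ is algebraically closed.
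\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification}. 14H30, 14G32, 12E30, 11G10. Keywords: anabelian geometry, hyperbolic curves, Kummer-faithful fields, Kummer theory, free abelian groups.}

\section{Introduction}

Let $k$ be a field with a fixed algebraic closure $\overline{k}$ and set $G_k=\Gal(\overline{k}/k)$. All base fields in this article have characteristic $0$. A \emph{hyperbolic curve of type $(g,r)$} over $k$ is the complement $X$ of a reduced divisor of degree $r$ in a smooth proper geometrically connected curve of genus $g$, where $2g-2+r>0$. Its \'etale fundamental group $\Pi_X$ is an extension
\[1\to\Delta_X\to\Pi_X\to G_k\to 1,\]
where $\Delta_X=\pi_1(X_{\overline{k}})$. An isomorphism $\Pi_X\to\Pi_Y$ is a \emph{$G_k$-isomorphism} if it commutes with the projections to $G_k$. We denote by $\Pi_X^{\nil}$ the quotient of $\Pi_X$ in which $\Delta_X$ is replaced by its maximal pronilpotent quotient.

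Grothendieck conjectured that, if $k$ is finitely generated, then $X$ is determined by the $G_k$-isomorphism class of $\Pi_X$. This was proved by Nakamura \cite{Nak} in genus $0$, by Tamagawa \cite{Tam} for affine curves, and by Mochizuki \cite{Moc99} in general. Mochizuki's theorem holds over every subfield of a finitely generated extension of $\Q_p$, and already $\Pi_X^{\nil}$ suffices there.

In \cite[Definition 1.5]{Moc15}, Mochizuki singles out the property of these fields on which reconstruction by Kummer theory rests. He calls $k$ \emph{Kummer-faithful} if
\[\bigcap_{n\geq1} nA(L)=\{0\}\]
for every finite extension $L/k$ and every semiabelian variety $A$ over $L$. Ozeki and Taguchi \cite{OT} call $k$ \emph{highly Kummer-faithful} if the coinvariants $H^i(V_{\overline{k}},\Q_\ell(j))_{G_L}$ vanish for every smooth proper variety $V$ over a finite extension $L/k$, every prime $\ell$, and all $i\neq 2j$.

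Kummer-faithful fields have been expected to be suitable base fields for anabelian geometry, and this expectation has motivated the search for examples of them (see, for instance, the introductions of \cite{AT} and \cite{Yam}). In its weakest form, it amounts to a positive answer to the following question.

\begin{question}\label{question}
Let $X$ and $Y$ be hyperbolic curves over a Kummer-faithful field $k$. If $\Pi_X$ and $\Pi_Y$ are $G_k$-isomorphic, are $X$ and $Y$ isomorphic as schemes?
\end{question}

The main evidence is the theorem of \cite{Hos17}, of which we state a special case.

\begin{proposition}[Hoshi]\label{prop-Hoshi}
Let $X$ and $Y$ be affine hyperbolic curves over a Kummer-faithful field $k$. Suppose that a $G_k$-isomorphism $\Pi_X\to\Pi_Y$ is \emph{point-theoretic}, i.e.\ it induces a bijection between the decomposition groups of the closed points of the compactifications. Then, up to an inner automorphism, it arises from an isomorphism of schemes.
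\end{proposition}

It is essential to allow isomorphisms that are not $k$-linear in Question \ref{question}. Indeed, Asayama \cite{Asa} has shown that some Kummer-faithful subfields of $\Qb$ have procyclic absolute Galois group. Over their finite extensions, as over finite fields, Galois conjugate curves have the same fundamental group. Such curves are isomorphic as schemes, so they do not answer the question. Moreover, the absolute Galois groups of these fields are not \emph{slim}, where a profinite group is slim if its open subgroups have trivial centre.

Our main result answers Question \ref{question} in the negative, even if $G_k$ is assumed to be slim. We call a hyperbolic curve \emph{non-isotrivial} if its point on the coarse moduli space is not algebraic over $\Q$. Such curves exist for every type other than $(0,3)$.

\begin{theorem}\label{thm-main}
Let $X$ be a non-isotrivial hyperbolic curve over a finitely generated field $F$. Then there exist a countable extension $k/F$ and hyperbolic curves $X_0=X_k,X_1,X_2,\ldots$ over $k$, all of the same type, such that:
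\begin{enumerate}[(i)]
\item $k$ is Kummer-faithful and highly Kummer-faithful, and $G_k$ is slim;
\item the groups $\Pi_{X_i}$ are all $G_k$-isomorphic;
\item for $i\neq j$, the curves $X_i$ and $X_j$ are not isomorphic as schemes, and their base changes to $\overline{k}$ are not $\overline{k}$-isomorphic.
\end{enumerate}
\end{theorem}

Comparing with Proposition \ref{prop-Hoshi}, we immediately obtain:

\begin{cor}
For every hyperbolic type $(g,r)\neq(0,3)$ with $r\geq1$, there are curves $X$ and $Y$ of this type over a Kummer-faithful field $k$ such that $G_k$-isomorphisms $\Pi_X\to\Pi_Y$ exist, but none of them is point-theoretic.
\end{cor}

The algebraic numbers in the field that we construct form a field with procyclic absolute Galois group. One may ask what happens if $\Q$ is instead required to be algebraically closed in $k$. We settle this for $\Pi^{\nil}$. For the full fundamental group, we only obtain a conditional answer. Let $\Mod_g$ denote the mapping class group of a closed oriented surface of genus $g$.

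\begin{theorem}\label{thm-regular}
Let $g\geq2$.
\begin{enumerate}[(a)]
\item There exist a Kummer-faithful field $k$ with $k\cap\Qb=\Q$ and proper curves $X,Y$ of genus $g$ over $k$, not isomorphic as schemes, such that $\Pi_X^{\nil}$ and $\Pi_Y^{\nil}$ are $G_k$-isomorphic. Moreover, $A(L)_{\tor}$ is finite for every semiabelian variety $A$ over a finite extension $L/k$.
\item Suppose that every finite index subgroup of $\Mod_g$ has finite abelianisation. Then (a) holds with $\Pi_X$ and $\Pi_Y$ in place of $\Pi_X^{\nil}$ and $\Pi_Y^{\nil}$, over a field for which all the groups $A(L)/A(L)_{\tor}$ are free abelian.
\end{enumerate}
\end{theorem}

Whether the hypothesis in (b) holds for large $g$ is a question of Ivanov \cite{Iva}. We do not prove it, and it is used nowhere else in this article.

The proof of Theorem \ref{thm-main} imitates in characteristic $0$ the Frobenius twists of a curve in characteristic $p$, which all have the same fundamental group (see \cite{Sti}). The role of the Frobenius is played by an automorphism $\sigma$ of $\Qb$ with Kummer-faithful fixed field $k_0$. We spread $X$ out over a variety $S$ and construct an infinite cover of $S\times S\times\cdots$ on which the monodromy representations coming from the different factors coincide. By the results of Section \ref{sec-prelim}, the corresponding curves have the same fundamental group. The difficulty is that such a cover may create divisible points. If $X=\mathbb{P}^1\setminus\{0,1,\infty,x\}$, then the obvious identification of two monodromy representations makes the quotient $x_1/x_0$ of the two parameters divisible. We therefore twist the $i$-th identification by $\sigma^i$. The points $(s,\sigma s,\sigma^2s,\ldots)$ are Zariski dense, and we show in Section \ref{sec-main} that each of them lifts to the entire cover over a finite extension of $k_0$. By the criterion of Section \ref{sec-reduction}, this forces the function field of the cover to be Kummer-faithful.

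For Theorem \ref{thm-regular}, no such twist is available, and we bound divisibility directly in Section \ref{sec-Kummer}. To pass from this bound to freeness, we use Pontryagin's criterion. This way of combining Kummer theory with Pontryagin's criterion is used for torsion fields in \cite[Appendix A]{BHP} and for division fields in \cite{CD}. The proof is completed in Section \ref{sec-regular}.

\section{Preliminaries on hyperbolic curves}\label{sec-prelim}

\subsection{On fundamental groups}

Let $S=\Spec R$ be a smooth connected affine variety over a field. Let $\mathcal{X}\to S$ be a family of hyperbolic curves, i.e.\ the complement of a finite \'etale divisor in a smooth proper family of curves, with hyperbolic fibres. If $\Delta$ is the fundamental group of a geometric fibre, then
\[1\to\Delta\to\pi_1(\mathcal{X})\to\pi_1(S)\to1\]
is exact \cite[Proposition 2.4]{Hos14}. We write $\Delta^*$ for either $\Delta$ or its maximal pronilpotent quotient, and use $\Pi^*$ accordingly. We obtain a representation
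\[\rho:\pi_1(S)\to\Out(\Delta^*),\]
whose formation is compatible with base change. The group $\Delta^*$ has trivial centre, since $\Delta$ and its maximal pro-$p$ quotients do \cite[Proposition 1.11]{Tam}.

By a \emph{Galois cover of $R$ with group $G$}, we mean a domain $\widetilde{R}$ which is a filtered union of finite \'etale Galois $R$-algebras, with $G=\Aut(\widetilde{R}/R)$. Such covers correspond to the quotients $G$ of $\pi_1(S)$.

\begin{lemma}\label{lem-same-group}
Let $\widetilde{R}$ be a Galois cover of $R$ with group $G$ and suppose that $\rho$ factors through $G$. Let $\Omega/k$ be a Galois extension of fields with group $G$ and let $\iota:\widetilde{R}\to\Omega$ be a $G$-equivariant ring homomorphism. Then $\iota(R)\subset k$, and the $G_k$-isomorphism class of $\Pi^*_{X_\iota}$, where $X_\iota=\mathcal{X}\otimes_{R,\iota}k$, does not depend on $\iota$.
\end{lemma}

\begin{proof}
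The inclusion follows by taking invariants. The map $\iota$ identifies $\Spec\Omega$ with the pull-back of the $G$-torsor $\Spec\widetilde{R}\to S$ along $\Spec k\to S$. Hence the composition $G_k\to\pi_1(S)\to G$ is, up to conjugation in $G$, the restriction map $G_k\to\Gal(\Omega/k)$.

It follows that we can identify $\Delta^*_{X_\iota}$ with $\Delta^*$ in such a way that the outer action of $G_k$ is the restriction map followed by $\rho$. As $\Delta^*$ has trivial centre, conjugation gives a $G_k$-isomorphism
\[\Pi^*_{X_\iota}\simeq\Aut(\Delta^*)\times_{\Out(\Delta^*)}G_k.\]
The right-hand side does not involve $\iota$.
\end{proof}

Note that $\iota$ is not required to be linear over any field of constants.

\begin{remark}\label{rem-Artin}
Suppose that a profinite group $G$ acts faithfully and with open stabilisers on a normal domain $B$. Then $B^G$ is normal. Multiplying a denominator by its conjugates, we see that $(\Frac B)^G=\Frac(B^G)$. By Artin's theorem, $\Frac B$ is a Galois extension of this field with group $G$.
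\end{remark}

\subsection{On isomorphisms of schemes}

Let $M$ be the coarse moduli scheme over $\Q$ of hyperbolic curves of type $(g,r)$, with unordered punctures. Let $\varphi$ be a regular function on an affine open subset $U\subset M$. If the moduli point of a curve $X$ over $k$ lies in $U$, we denote by $\varphi(X)\in k$ the value of $\varphi$ at this point.

\begin{lemma}\label{lem-not-isomorphic}
Let $X$ and $Y$ be curves over $k$ with moduli points in $U$. If $\varphi(X)$ is a square in $k$ and $\varphi(Y)$ is not, then $X$ and $Y$ are not isomorphic as schemes.
\end{lemma}

\begin{proof}
A non-constant function $u\in\mathcal{O}(X)$ omits only finitely many values, so $u-n$ is a non-zero non-unit for some $n\in\Z$. Thus $k$ is the largest subfield of $\mathcal{O}(X)$, and likewise of $\mathcal{O}(Y)$. An isomorphism of schemes $X\to Y$ therefore induces an automorphism $\alpha$ of $k$ and a $k$-isomorphism $X\simeq Y\otimes_{k,\alpha}k$. But then $\varphi(X)=\alpha(\varphi(Y))$, which contradicts the hypothesis.
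\end{proof}

\begin{remark}\label{rem-square}
Let $h\neq0$ be an element of a normal domain $B$. If $B/hB$ is non-zero and reduced, then $h$ is not a square in $\Frac B$. Indeed, $h=b^2$ would give $b\in B$ and then $b\in b^2B$, so that $h$ would be a unit.
\end{remark}

\section{A reduction to algebraic fields}\label{sec-reduction}

The goal of this section is to obtain a criterion for Kummer-faithfulness and a subfield of $\Qb$ to which it can be applied.

Let $k_0\subset\Qb$ be a field and let $D$ be a $k_0$-algebra. A \emph{finite point} of $D$ is a $k_0$-algebra homomorphism $D\to\Qb$ whose image lies in a finite extension of $k_0$. We do not assume that $D$ is finitely generated.

\begin{proposition}\label{prop-criterion}
Suppose that $D$ is a normal domain and that, for every non-zero $d\in D$, there is a finite point $z$ with $z(d)\neq0$. If $k_0$ is Kummer-faithful (respectively highly Kummer-faithful), then so is $k=\Frac D$.
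\end{proposition}

\begin{proof}
Let $L=k(\theta)$ be a finite extension. For a suitable non-zero $d\in D$, the ring $D'=D[1/d][\theta]$ is finite \'etale over $D[1/d]$. It is then a normal domain with fraction field $L$. Since $L=D'\otimes_Dk$, any finitely presented data over $L$ spread out over $D'$ after we replace $d$ by a multiple. By hypothesis, $D[1/d]$ has a finite point, and this extends to a homomorphism $z:D'\to E$ with $E/k_0$ finite.

Let $A$ be a semiabelian variety over $L$ and let $P\in A(L)$ be non-zero. We choose $d$ such that $A$ spreads out to an extension $\mathcal{A}$ of an abelian scheme by a torus over $D'$, and $P$ to a section that is disjoint from the zero section. Suppose that $P=nQ$ with $Q\in A(L)$. As multiplication by $n$ on $\mathcal{A}$ is finite and $D'$ is normal, we have $Q\in\mathcal{A}(D')$. Hence the non-zero point $P_z$ belongs to $n\mathcal{A}_z(E)$. The field $E$ does not depend on $n$, so this cannot hold for all $n$ if $k_0$ is Kummer-faithful.

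Let now $V$ be a smooth proper variety over $L$, and choose $d$ such that $V$ has a smooth proper model $\mathcal{V}$ over $D'$. By smooth and proper base change, $G_L$ acts on $H^i(V_{\overline{k}},\Q_\ell(j))$ through $\pi_1(\Spec D')$. It surjects onto this group because $D'$ is normal. Thus the $G_L$-coinvariants are a quotient of $H^i((\mathcal{V}_z)_{\Qb},\Q_\ell(j))_{G_E}$, which proves the second assertion.
\end{proof}

The first half of the next lemma is due to Asayama \cite{Asa}, who proves it for all $\sigma$ outside a set of measure zero. We only need one $\sigma$, and a category argument gives both halves at once.

\begin{lemma}\label{lem-sigma}
Let $K\subset\Qb$ be a number field. There exists $\sigma\in G_K$ whose fixed field $k_0$ is Kummer-faithful and highly Kummer-faithful. Any such $\sigma$ has infinite order.
\end{lemma}

\begin{proof}
The finite extensions of $k_0$ are the fixed fields of the powers $\sigma^n$ with $n\geq1$. In particular, the last assertion follows from the fact that $\Qb^\times$ is divisible.

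Fix $n\geq1$, a number field $E\subset\Qb$, a semiabelian variety $A$ over $E$, and a non-zero point $P\in A(E)$. Let $\mathcal{U}$ be the set of $\sigma\in G_K$ such that either $\sigma^n\notin G_E$ or, for some $m\geq1$, no $Q\in A(\Qb)$ with $mQ=P$ is fixed by $\sigma^n$. This set is open.

Let $\sigma\in G_K$ be a Frobenius element at a place $w$ of $\Qb$, lying over a prime of $K$ of norm $q$, and suppose that $\sigma^n\in G_E$. If $q$ is large, then $A$ has a model at $w$ which is an extension of an abelian scheme by a torus, and $P$ is integral with non-zero reduction. Let $m$ be the number of $\mathbb{F}_{q^n}$-points of the special fibre. A point $Q$ with $mQ=P$ is integral at $w$, because multiplication by $m$ is finite. If $Q$ were fixed by $\sigma^n$, its reduction would be defined over $\mathbb{F}_{q^n}$ and $P$ would reduce to $0$. So $\sigma\in\mathcal{U}$. By Chebotarev's theorem, $\mathcal{U}$ is dense.

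Similarly, fix $n$, $E$, a smooth proper variety $V$ over $E$, a prime $\ell$, and $i\neq2j$. Consider the set of $\sigma\in G_K$ such that either $\sigma^n\notin G_E$ or $\sigma^n-1$ is invertible on $H^i(V_{\Qb},\Q_\ell(j))$. It is open. By Deligne's purity theorem \cite{Del}, it contains the Frobenius elements at all primes of large norm, so it is dense.

There are only countably many sets of these two kinds. By Baire's theorem, they have a common element $\sigma$, which has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Let $K$ be the algebraic closure of $\Q$ in $F$, regarded as a subfield of $\Qb$. We spread $X$ out to a family $\mathcal{X}$ over a smooth, affine, geometrically connected $K$-variety with function field $F$. As $X$ is non-isotrivial, there is a function $\varphi$ as in Lemma \ref{lem-not-isomorphic} such that $f=\varphi(X)$ is transcendental. After shrinking the base, we can assume that it maps to $U$ and that $f$ defines a smooth morphism to $\mathbb{A}^1$. This morphism omits only finitely many values. Subtracting a large integer from $\varphi$, we can assume that it takes every value $i\in\Z_{\geq0}$.

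Let $\sigma$ and $k_0$ be as in Lemma \ref{lem-sigma}. We extend scalars from $K$ to $k_0$ and denote the resulting family by $\mathcal{X}\to S=\Spec R$. Let $\widetilde{R}\supset\Qb$ be the Galois cover of $R$ with group $G=\pi_1(S)$. For $\gamma\in G$, we write $\overline{\gamma}\in G_{k_0}$ for its restriction to $\Qb$. Since $G_{k_0}$ is topologically generated by $\sigma$, we have
\begin{equation}\label{eq-commute}
\overline{\gamma}\sigma=\sigma\overline{\gamma}\quad\text{for all }\gamma\in G.
\end{equation}

\subsection{The field and the curves}

For $i\geq0$, set
\[R_i=\widetilde{R}[u_i]/(u_i^2-(f-i)).\]
The ring $\widetilde{R}/(f-i)$ is non-zero and reduced, being a filtered union of finite \'etale covers of a non-empty smooth variety. By Remark \ref{rem-square}, $R_i$ is a domain. As $f$ is smooth, $R_i$ is a filtered union of smooth $\Qb$-algebras. We let $G$ act on $R_i$ by fixing $u_i$.

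Let $t$ be a variable and consider the tensor product of $\Qb$-algebras
\[B=\Qb[t]\otimes\bigotimes_{i\geq0}\left(R_i\otimes_{\Qb,\sigma^i}\Qb\right).\]
It is a filtered union of coordinate rings of smooth irreducible $\Qb$-varieties, and hence a normal domain. It comes with embeddings $\iota_i:R_i\to B$ such that $\iota_i(c)=\sigma^i(c)$ for $c\in\Qb$. Thanks to \eqref{eq-commute}, the formulas
\[\gamma(c)=\overline{\gamma}(c),\qquad \gamma(t)=t,\qquad \gamma(\iota_i(b))=\iota_i(\gamma(b))\qquad(c\in\Qb,\ b\in R_i)\]
are compatible and define an action of $G$ on $B$. This action is faithful and has open stabilisers. We set
\[D=B^G,\qquad k=\Frac D,\qquad \Omega=\Frac B,\qquad X_i=\mathcal{X}\otimes_{R,\iota_i}k.\]
The field $k$ is countable. We regard it as an extension of $F$ via $\iota_0$, so that $X_0=X_k$.

By Remark \ref{rem-Artin}, $D$ is normal and $\Omega/k$ is Galois with group $G$. Each $\iota_i$ is $G$-equivariant, so Lemma \ref{lem-same-group} proves (ii).

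To prove (iii), set $f_i=\iota_i(f)=\varphi(X_i)$. These elements are algebraically independent, so the moduli points of the $X_i$ in $M(\overline{k})$ are distinct. Furthermore, $f_i-i$ is the square of $\iota_i(u_i)\in k$. On the other hand, for $j\neq i$, the ring
\[R_j/(f-i)=\left(\widetilde{R}/(f-i)\right)[u_j]/(u_j^2-(i-j))\]
is non-zero and reduced. Tensor products of reduced $\Qb$-algebras are reduced, so $B/(f_j-i)$ is non-zero and reduced as well. By Remark \ref{rem-square}, $f_j-i$ is not a square in $k$. Lemma \ref{lem-not-isomorphic}, applied to $\varphi-i$, now gives (iii).

\subsection{Finite points and end of the proof}

Let $s:R\to\Qb$ be a point of $S(\Qb)$ and let $c\in\Q$. We extend $s$ to a $\Qb$-algebra homomorphism $a:\widetilde{R}\to\Qb$. We then define a $\Qb$-algebra homomorphism $z=z_{s,c}:B\to\Qb$ by setting
\[z(t)=c,\qquad z(\iota_i(b))=\sigma^i(a(b))\quad(b\in\widetilde{R}),\]
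and by sending $\iota_i(u_i)$ to a square root of $\sigma^i(s(f))-i$.

\begin{claim}\label{claim-finite}
The restriction of $z$ to $D$ is a finite point.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-finite}]
The field $s(R)$ is a finite extension of $k_0$. Since $G_{k_0}$ is procyclic, it is stable under $\sigma$ and has at most one quadratic extension. So there is a finite extension $E/k_0$ containing $s(R)$ and all the numbers $z(\iota_i(u_i))$.

Let $\tau\in G_E$. The homomorphisms $a$ and $\tau\circ a$ are geometric points of $\Spec\widetilde{R}$ above the same geometric point of $S$. Therefore $a\circ\gamma=\tau\circ a$ for some $\gamma\in G$, and restricting to $\Qb$ shows that $\overline{\gamma}=\tau$. For $b\in\widetilde{R}$, we deduce from \eqref{eq-commute} that
\[z(\gamma(\iota_i(b)))=\sigma^i(a(\gamma(b)))=\sigma^i\tau(a(b))=\tau(z(\iota_i(b))).\]
The maps $z\circ\gamma$ and $\tau\circ z$ also agree on $t$ and on the $\iota_i(u_i)$, so they agree on $B$. Since $\gamma$ fixes $D$, it follows that $\tau$ fixes $z(D)$ pointwise. Thus $z(D)\subset E$.
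\end{proof}

\begin{claim}\label{claim-dense}
The intersection of the kernels of the $z_{s,c}$ is zero.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-dense}]
We first show that, for each $m\geq0$, the set
\[Z_m(S)=\{(s,\sigma s,\ldots,\sigma^m s)\mid s\in S(\Qb)\}\]
is Zariski dense in $S_{\Qb}^{m+1}$. As $\sigma$ has infinite order, $1,\sigma,\ldots,\sigma^m$ induce distinct automorphisms of some finite Galois extension of $k_0$. Artin's theorem on the algebraic independence of automorphisms \cite[Ch.~VI, \S12]{Lang} gives the assertion for $\mathbb{A}^1$, and hence for every affine space. In general, choose a finite surjective $k_0$-morphism $S\to\mathbb{A}^n$. It maps $Z_m(S)$ onto $Z_m(\mathbb{A}^n)$. So the closure of $Z_m(S)$ has dimension $n(m+1)$ and must be the whole irreducible variety $S_{\Qb}^{m+1}$.

Let $B_0\subset B$ be the $\Qb$-subalgebra generated by $t$ and the $\iota_i(R)$. It is the coordinate ring of $\mathbb{A}^1\times S\times S\times\cdots$ over $\Qb$, and $z_{s,c}$ restricts to evaluation at $(c,s,\sigma s,\ldots)$. Each element of $B_0$ involves only finitely many factors. Hence the ideal $\bigcap\ker z_{s,c}$ meets $B_0$ only in $0$. As $B$ is a domain and is integral over $B_0$, this ideal is zero.
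\end{proof}

By the two claims and Proposition \ref{prop-criterion}, $k$ is Kummer-faithful and highly Kummer-faithful. Finally, $G$ fixes $t$, so $k$ is a rational function field in $t$. All its finite extensions are therefore Hilbertian. The absolute Galois group of a Hilbertian field has trivial centre \cite[\S16.11]{FJ}, so $G_k$ is slim. This proves (i) and concludes the proof of Theorem \ref{thm-main}. \qed

\section{A result from Kummer theory}\label{sec-Kummer}

In this section, $S=\Spec R$ is a smooth, affine, geometrically connected variety over $\Q$. We fix a Galois cover $\widetilde{R}$ of $R$ with group $G$ that contains $\Qb$, and set
\[\Gamma=\ker(G\to G_\Q),\qquad B=\widetilde{R}\otimes_{\Qb}\widetilde{R},\qquad\Omega=\Frac B.\]
Then $B$ is a Galois cover of $R\otimes_\Q R$ with group
\begin{equation}\label{eq-semidirect}
G\times_{G_\Q}G=(\Gamma\times1)\rtimes\delta(G),
\end{equation}
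where $\delta$ is the diagonal embedding. Let $k_\delta\subset\Omega$ be the fixed field of $\delta(G)$. For a profinite group $N$, we denote by $N^{\ab}_\ell$ its maximal abelian pro-$\ell$ quotient. The goal of this section is to prove the following.

\begin{proposition}\label{prop-Kummer}
Let $A$ be a semiabelian variety over a finite extension $L/k_\delta$.
\begin{enumerate}[(a)]
\item The group $A(L)_{\tor}$ is finite.
\item If every open normal subgroup $N\subset\Gamma$ satisfies $N^{\ab}_\ell=0$ for all but finitely many $\ell$, then $\bigcap_n nA(L)=\{0\}$.
\item If every open normal subgroup of $\Gamma$ has finite abelianisation, then $A(L)/A(L)_{\tor}$ is free abelian.
\end{enumerate}
\end{proposition}

We recall that, if $E$ is a finitely generated field and $A$ is $\Gm$ or an abelian variety over $E$, then $A(E)$ is the direct sum of a finite group and a free abelian group. For abelian varieties, this is the Mordell--Weil--N\'eron theorem. For $\Gm$, it follows by taking divisors on a normal model of finite type over $\Z$, whose unit group is finitely generated.

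\subsection{Torsion points}

\begin{proof}[Proof of Proposition \ref{prop-Kummer}(a)]
The ring $D=B^{\delta(G)}$ is a filtered union of finite \'etale $R\otimes R$-algebras. The multiplication $B\to\widetilde{R}$ restricts to a homomorphism $D\to R$. Let
\[\widehat{\mathcal{O}}\simeq\Q(S)[[t_1,\ldots,t_n]]\]
be the completed local ring of $S\times S$ at the generic point of the diagonal. By Hensel's lemma, $D\to R\subset\Q(S)$ lifts to a homomorphism of $R\otimes R$-algebras $D\to\widehat{\mathcal{O}}$. This map is injective, because it is injective on $R\otimes R$, over which the domain $D$ is integral. So $k_\delta$ embeds into $\Q(S)((t_1))\cdots((t_n))$.

Consider the property of a field that all semiabelian varieties over its finite extensions have finitely many rational torsion points. It can be checked on $\Gm$ and on abelian varieties, it passes to subfields, and it holds for $\Q(S)$. It remains to see that it passes from $\kappa$ to $\kappa((t))$. For $\Gm$, this is clear. An abelian variety acquires semistable reduction over a finite extension. Since the residue characteristic is $0$, its rational torsion injects into the special fibre of its N\'eron model, which is an extension of a finite group by a semiabelian variety over a finite extension of $\kappa$. This gives the required finiteness.
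\end{proof}

\subsection{Division points}

Let $A$ be $\Gm$ or an abelian variety over $L$. Let $E\subset L$ be a finite extension of $\Q(S\times S)$ such that $Ek_\delta=L$ and $A$ is defined over $E$. We can choose $E$ so that $A(E)$ contains any prescribed finite subset of $A(L)$.

We identify $\mathcal{G}=\Gal(E\Omega/E)$ with an open subgroup of \eqref{eq-semidirect}. Then
\[H=\Gal(E\Omega/L)=\mathcal{G}\cap\delta(G).\]
We fix an open subgroup $N\subset\Gamma$, normal in $G$, such that $N\times N\subset\mathcal{G}$. By \eqref{eq-semidirect}, the subgroup $(N\times1)H$ is open in $\mathcal{G}$. Its fixed field $E'\subset L$ is therefore finitely generated.

We use the following theorems of Faltings and Zarhin: the representation of $G_E$ on $T_\ell A\otimes\Q_\ell$ is semisimple for every prime $\ell$, and that on $A[\ell]$ is semisimple for all but finitely many $\ell$ (see \cite[Ch.~VI, \S3]{FW} and \cite[\S3]{SZ}). For $\Gm$, both statements are trivial. By Clifford's theorem, semisimplicity is preserved under restriction to a normal subgroup.

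\begin{lemma}\label{lem-division}
Let $\ell$ be a prime such that $N^{\ab}_\ell$ is finite. There exists an integer $e_\ell\geq0$ with the following property: if $Q\in A(L)$ and $\ell^\nu Q\in A(E)$ for some $\nu\geq0$, then $\ell^{e_\ell}Q\in A(E')$. For all but finitely many of the primes with $N^{\ab}_\ell=0$, one can take $e_\ell=0$.
\end{lemma}

\begin{proof}
We let $\Z[N]$ act on $A(E\Omega)$ through $N\times1$. Since $Q$ is fixed by $\delta(N)$, we have
\[(\gamma,\gamma')\,xQ=(\gamma x\gamma'^{-1})Q\qquad(\gamma,\gamma'\in N,\ x\in\Z[N]).\]
So the annihilator of $Q$ is a two-sided ideal. We identify $\Z[N]Q$ with the quotient ring of $\Z[N]$ by this ideal. On this ring, $N\times1$ acts by left multiplication and $1\times N$ by right multiplication. Moreover, $H$ acts by ring automorphisms, because $(h,h)xQ=(hxh^{-1})Q$ for $(h,h)\in H$.

Let $J$ be the image of the augmentation ideal. As $\ell^\nu Q\in A(E)$, we have $J\subset A[\ell^\nu]$. If an integer $m$ kills $J$, then $mQ$ is fixed by $N\times1$ and by $H$, so $mQ\in A(E')$. We thus have to bound the exponent of $J$ independently of $Q$ and $\nu$. Set $w=|A(L)_{\tor}|$, which is finite by part (a). We note that:
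\begin{enumerate}[(1)]
\item $J/J^2$ is a quotient of $N^{\ab}_\ell$, via $\gamma\mapsto\gamma-1$;
\item every element of $J$ that is fixed by $H$ lies in $A(L)_{\tor}$, and so is killed by $w$.
\end{enumerate}

Let $N_1$ and $N_2$ be the preimages in $G_E$ of $N\times1$ and $1\times N$. They are normal subgroups. Let $I\subset\mathrm{End}(T_\ell A)$ be the $\Z_\ell$-span of the operators $\gamma-1$ with $\gamma\in N_1$. Then $I\otimes\Q_\ell$ is a two-sided ideal of the semisimple algebra spanned by $N_1$, so it has an identity element. Hence there are $\epsilon\in I$ and $a\geq0$, independent of $Q$ and $\nu$, such that $\epsilon y=\ell^ay$ for all $y\in I$.

On $A[\ell^\nu]$, the operator $\epsilon$ agrees with a $\Z$-linear combination of the $\gamma-1$. Let $x\in J$ be the image of this combination. Since $J^2\subset I\cdot A[\ell^\nu]$, we get $xy=\ell^ay$ for all $y\in J^2$. We argue in the same way with $N_2$, taking $a$ large enough for both groups, and obtain $x'\in J$ such that $yx'=\ell^ay$ for all $y\in J^2$.

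Suppose that $v\in J^2$ satisfies $vy=\ell^{2a}y$ for all $y\in J^2$. Then
\[\ell^{2a}v=vx'^2=\ell^{2a}x'^2.\]
This applies to $v=x^2$ and to all its images under $H$. So $\ell^{2a}x^2$ is fixed by $H$, and $w\ell^{2a}x^2=0$ by (2). Multiplying by elements of $J^2$, we find that
\[w\ell^{4a}J^2=0.\]
Together with (1), this proves the first assertion.

Suppose now that $N^{\ab}_\ell=0$, that $\ell\nmid w$, and that $A[\ell]$ is semisimple. We claim that $J=0$. If not, we can replace $Q$ by a multiple so that $0\neq J\subset A[\ell]$. Then $J$ is a semisimple module over the normal subgroup $N_1N_2$ of $G_E$. Its submodules are precisely the two-sided ideals of the finite ring $J$. In particular, if $\mathfrak{r}$ is the largest nilpotent ideal of $J$, then $J=\mathfrak{r}\oplus J'$ for some two-sided ideal $J'$. By (1), $J=J^2$, so $\mathfrak{r}=\mathfrak{r}^2$ and hence $\mathfrak{r}=0$. By Wedderburn's theorem, $J$ has an identity element. This element is fixed by $H$, so it is zero by (2). This is a contradiction.
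\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-Kummer}(b) and (c)]
Assume first that $A$ is $\Gm$ or an abelian variety.

For (b), let $P\in\bigcap_n nA(L)$ and choose $E$ with $P\in A(E)$. By Lemma \ref{lem-division}, $P\in\ell A(E')$ for all large $\ell$, so $P$ is torsion. Write $P=wQ$ with $Q\in A(L)$ and $w=|A(L)_{\tor}|$. Then $Q$ is torsion and $P=0$.

For (c), let $\Lambda\subset A(L)$ be a subgroup of finite rank, and choose $E$ such that $A(E)$ contains a maximal independent subset of $\Lambda$. Then $\Lambda/(\Lambda\cap A(E))$ is the direct sum of its primary components. Lemma \ref{lem-division} gives $m\Lambda\subset A(E')$, where $m=\prod_\ell\ell^{e_\ell}$ is a finite product. So $m\Lambda$ is finitely generated, and so is $\Lambda$.

In general, both conclusions pass to subgroups, so we can enlarge $L$ and assume that $A$ is an extension of an abelian variety $A'$ by a split torus $T$. In case (b), a point $P\in\bigcap_n nA(L)$ maps to $0$ in $A'(L)$. Set $w'=|A'(L)_{\tor}|$. If $P=nw'Q$, then the image of $Q$ in $A'(L)$ is torsion, so $w'Q\in T(L)$. Hence $P\in\bigcap_n nT(L)=\{0\}$.

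In case (c), every finite rank subgroup of $A(L)$ is finitely generated, since this holds for $T(L)$ and $A'(L)$. Pontryagin's criterion \cite[Ch.~IV, Theorem 2.3]{EM} states that a countable torsion-free abelian group is free if its finite rank subgroups are free. It applies to $A(L)/A(L)_{\tor}$.
\end{proof}

\section{Proof of Theorem \ref{thm-regular}}\label{sec-regular}

Let $\Delta$ be the profinite completion of the fundamental group of a closed surface of genus $g\geq2$, and let $\Delta_p$ be its maximal pro-$p$ quotient. We recall from \cite[Chapters 5 and 6]{FM} that $\Mod_g$ is finitely generated, that its abelianisation has order dividing $10$, and that it surjects onto $\mathrm{Sp}_{2g}(\mathbb{F}_p)$ for every $p$. For part (a) of the theorem, we need the following lemma.

\begin{lemma}\label{lem-nilpotent}
Let $\Gamma$ be the closure of the image of $\Mod_g$ in $\prod_p\Out(\Delta_p)$ and let $N$ be an open normal subgroup of $\Gamma$. Then $N^{\ab}_\ell=0$ for every prime $\ell>\max\{5,[\Gamma:N]\}$.
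\end{lemma}

\begin{proof}
Let $W=N^{\ab}_\ell/\ell N^{\ab}_\ell$. The group $\Gamma$ has a finite quotient $\overline{\Gamma}$ which is an extension of $\Gamma/N$ by $W$. We first show that $W$ is central in $\overline{\Gamma}$.

The image $\Gamma_p$ of $\Gamma$ in $\Out(\Delta_p)$ is an extension of $\mathrm{Sp}_{2g}(\mathbb{F}_p)$ by a pro-$p$ group $P_p$. The group $P=\Gamma\cap\prod_pP_p$ is pronilpotent. Its Sylow pro-$\ell$ subgroup $P(\ell)$ is normal in $\Gamma$ and has trivial coordinates at all $p\neq\ell$. The group $\Gamma/P$ is a subdirect product of the groups $\mathrm{Sp}_{2g}(\mathbb{F}_p)$, whose abelian composition factors have order $2$. Thus no finite quotient of $\Gamma/P(\ell)$ has a composition factor of order $\ell$, and $W$ lies in the image of $P(\ell)$.

The kernel of $\Gamma\to\Gamma_\ell$ commutes with $P(\ell)$, so $\Gamma$ acts on $W$ through $\Gamma_\ell$. This group is generated by its pro-$\ell$ subgroups, as $\mathrm{Sp}_{2g}(\mathbb{F}_\ell)$ is generated by transvections. But the action also factors through $\Gamma/N$, whose order is prime to $\ell$. So it is trivial.

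By the Schur--Zassenhaus theorem, $\overline{\Gamma}\simeq W\times\Gamma/N$. Hence $W$ is an abelian quotient of $\Mod_g$. As $\ell>5$, we get $W=0$ and so $N^{\ab}_\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-regular}]
We take $\Delta^*=\prod_p\Delta_p$ in case (a) and $\Delta^*=\Delta$ in case (b).

The Hilbert scheme of tricanonically embedded smooth curves of genus $g$ is smooth and geometrically connected over $\Q$, and it is a torsor under a projective linear group over the moduli stack \cite{DM}. Let $S=\Spec R$ be a non-empty affine open subset of it and let $\mathcal{X}\to S$ be the universal curve. The monodromy $\pi_1(S(\mathbb{C}))\to\Mod_g$ is then surjective. As in Section \ref{sec-main}, we can choose $S$ and $\varphi$ such that $f=\varphi(\mathcal{X})$ is a smooth morphism $S\to\mathbb{A}^1$ that takes the value $0$.

Let $G$ be the image of $\pi_1(S)$ in $\Out(\Delta^*)\times G_\Q$ and let $\widetilde{R}$ be the corresponding Galois cover. We are in the setting of Section \ref{sec-Kummer}, and $\Gamma$ is the closure of the image of $\Mod_g$ in $\Out(\Delta^*)$. The group $G$ acts diagonally on the normal domain
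\[B'=\widetilde{R}[\sqrt{f}\,]\otimes_{\Qb}\widetilde{R},\]
fixing $\sqrt{f}$. We set
\[k=(\Frac B')^G=k_\delta\left(\sqrt{f}\otimes1\right).\]
Since $G$ surjects onto $G_\Q$, we have $k\cap\Qb=\Q$.

Let $X$ and $Y$ be the curves over $k$ obtained from the two embeddings of $\widetilde{R}$ into $B'$. By Lemma \ref{lem-same-group} and Remark \ref{rem-Artin}, $\Pi^*_X$ and $\Pi^*_Y$ are $G_k$-isomorphic. The element $\varphi(X)=f\otimes1$ is a square in $k$, whereas $\varphi(Y)=1\otimes f$ is not, by Remark \ref{rem-square}. By Lemma \ref{lem-not-isomorphic}, $X$ and $Y$ are not isomorphic as schemes.

Every finite extension of $k$ is finite over $k_\delta$, so Proposition \ref{prop-Kummer}(a) gives the finiteness of the torsion subgroups. In case (a), Lemma \ref{lem-nilpotent} and Proposition \ref{prop-Kummer}(b) show that $k$ is Kummer-faithful. In case (b), every open subgroup of $\Gamma$ contains the image of a finite index subgroup of $\Mod_g$ as a dense subgroup, and therefore has finite abelianisation. So parts (b) and (c) of Proposition \ref{prop-Kummer} both apply, which completes the proof.
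\end{proof}

\end{document}
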